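\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\cF}{\mathcal F}
\newcommand{\cI}{\mathcal I}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cN}{\mathcal N}

\title[Relaxation to the Lane-Emden state]{Rates of relaxation to the Lane-Emden state}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For the Keller-Segel equation with porous medium diffusion in dimensions two and three, we prove that bounded, compactly supported data converge exponentially fast to the Lane-Emden minimizer. This holds in the whole diffusion-dominated range, without symmetry or smallness. In dimension three we also find the exact rate for data with algebraic tails. The proof combines a new confinement argument with a linear inequality between the free energy and its dissipation, valid in every dimension $d\geq2$.
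\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{The diffusion-aggregation flow}
This paper is about the equation
\begin{equation}\label{eq:flow}
\boxed{\partial_t\rho=\Delta\rho^p-\nabla\cdot(\rho\nabla U_\rho),\qquad U_\rho=K*\rho}
\end{equation}
for a probability density $\rho$ on $\R^d$. Here $K(x)=|x|^{-\lambda}/\lambda$ if $\lambda>0$ and $K(x)=-\log|x|$ if $\lambda=0$. We always assume
\begin{equation}\label{eq:range}
d\geq2,\qquad 0\leq\lambda\leq d-2,\qquad p>1+\lambda/d .
\end{equation}
Other masses and coupling constants reduce to this case by scaling. The flow lowers the free energy
$$\cF(\rho)=\frac1{p-1}\int\rho^p-\frac12D(\rho,\rho),\qquad D(f,g)=\iint K(x-y)f(x)g(y)\,\rd x\,\rd y,$$
at the rate
$$\cI(\rho)=\int\frac{|\nabla\rho^p-\rho\nabla U_\rho|^2}{\rho}.$$
Minimizers of $\cF$ exist. They are bounded, compactly supported and radial-decreasing up to translation, and they solve $\frac p{p-1}\rho^{p-1}=(U_\rho-\mathrm{const})_+$ \cite{CHMV,CHVY}. For $\lambda>0$ they optimize the Lane-Emden inequality. Their uniqueness is studied in \cite{CGHMV,CCH,DYY}, and it follows in the range \eqref{eq:range} from Section~\ref{sec:radial}. We call a density \emph{centered} if its center of mass is $0$, and write $\rho_\infty$ for the centered minimizer.

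Carlen, Lewin, Lieb and Seiringer \cite{CLLS} proved a stability estimate for the Lane-Emden inequality. They pointed out that no decay rate for
$$E(t)=\cF(\rho(t))-\cF(\rho_\infty)$$
was available, and that even $E(t)\to0$ was open in general. The closest results on these questions are the following. Kim and Yao \cite{KY} proved exponential convergence of radial solutions in the Coulomb case. Carrillo, Hittmeir, Volzone and Yao \cite{CHVY} proved convergence without symmetry, and without a rate, for $d=2$ and $\lambda=0$. For certain weakly confining kernels, Shu obtained convergence of symmetric solutions on the line \cite{Shu1} and tightness of radial solutions in the plane \cite{Shu2}. Deng \cite{Deng2} obtained exponential convergence on the line for $p>2$ and smooth kernels that grow at infinity.

\begin{theorem}[Rates of relaxation]\label{thm:main}
Assume \eqref{eq:range} and $\lambda\leq1$. Let $\rho$ solve \eqref{eq:flow} with a bounded centered probability density $\rho_0$ as initial datum.

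\noindent{\rm(i)} If $\rho_0$ has compact support, then there are $R,C,c>0$ such that, for all $t\geq0$,
\begin{equation}\label{eq:exp}
\operatorname{supp}\rho(t)\subset B_R,\qquad E(t)+\|\rho(t)-\rho_\infty\|_\infty\leq Ce^{-ct}.
\end{equation}

\noindent{\rm(ii)} If $\lambda>0$ and $\int_{|x|>a}\rho_0=O(a^{-k})$ for some $k>2$, then $\rho(t)\to\rho_\infty$ uniformly and
$$E(t)\leq C(1+t)^{-\frac k{\lambda+2}}.$$
If in addition $\liminf_{a\to\infty}a^k\int_{|x|>a}\rho_0>0$, then $E(t)\geq c(1+t)^{-\frac k{\lambda+2}}$.
\end{theorem}

The constants depend on $\rho_0$. The theorem includes the Coulomb kernel in $\R^2$ for all $p>1$ and in $\R^3$ for all $p>4/3$.

\subsection{Dissipation inequality and confinement}
The first ingredient is the following inequality. It holds although $\cF$ is not displacement convex. A bound of this form was proposed as an open problem by Deng \cite{Deng1}, who proved a spectral gap at the minimizer for $p\geq2$.

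\begin{theorem}[Dissipation controls the free energy]\label{thm:PL}
Assume \eqref{eq:range} and let $R,L>0$. There is $C=C(d,\lambda,p,R,L)$ such that
\begin{equation}\label{eq:PL}
\cF(\rho)-\cF(\rho_\infty)\leq C\,\cI(\rho)
\end{equation}
for every probability density $\rho\leq L$ supported in a ball of radius $R$.
\end{theorem}

Two distant equilibria of mass $1/2$ show that $C$ must depend on $R$. We therefore have to prove that the solution does not spread. This is the harder part, since for $\lambda>0$ the energy gives no confinement.

We use a maximum principle for the first moment of the mass beyond a hyperplane. This quantity grows by the pressure on the hyperplane and decreases by the attraction across it. At a first contact with a barrier there is little mass near the hyperplane, which bounds the pressure. For $\lambda<1$ this suffices. For $\lambda=1$ the two forces have the same order. We then allow the hyperplane to bend, and the additional contact conditions make the pressure negligible.

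For $\lambda>1$ we do not prove confinement of all solutions, but the same tools give the following.

\begin{theorem}[The case $\lambda>1$]\label{thm:local}
Assume \eqref{eq:range} and $\lambda>1$. Let $\rho_0$ be bounded, centered and supported in $B_{R_0}$. Then \eqref{eq:exp} holds under either of the conditions

\noindent{\rm(a)} $E(0)\leq\eps$, for a suitable $\eps=\eps(d,\lambda,p,R_0)>0$;

\noindent{\rm(b)} $\sup_t\int|x|^k\rho(t)<\infty$ for some $k\geq1$ with $k>\frac{(\lambda-1)(d(p-1)-\lambda)}{(p-1)(d-\lambda)}$.
\end{theorem}

\subsection{Solutions}
We work with weak solutions $\rho\in C([0,\infty);L^1)$ that are bounded on $\R^d\times[0,\infty)$, satisfy $\rho^p\in L^2_{\rm loc}([0,\infty);H^1)$ and have a finite initial second moment. See \cite{BRB,CHVY,Zhang} for their construction. The drift $\nabla U_\rho$ is bounded, mass and center of mass are conserved, and the second moment is locally bounded in time. Put
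$$h(s)=\frac p{p-1}s^{p-1}.$$
Testing with $(h(\rho)-\eps)_+$ and with $U_\rho$, and letting $\eps\to0$, gives $E'=-\cI(\rho)$.

We use the interior H\"older estimate for the porous medium equation with drift \cite{KZ} (see also \cite{DiB}) in the following form.
\begin{itemize}
\item[(H)] A bounded weak solution $\sigma\geq0$ of $\partial_t\sigma=\Delta\sigma^p-\nabla\cdot(\sigma v)$ in $B_1\times(-1,0]$ is H\"older continuous in $B_{1/2}\times[-\frac14,0]$, with bounds depending only on $d$, $p$, $\|\sigma\|_\infty$ and $\|v\|_\infty$.
\end{itemize}

\section{Proof of the dissipation inequality}

In this section constants depend on $d,\lambda,p,R,L$. After doubling $R$ we may assume that $\rho$ is centered and supported in $B_R$. We also assume that $\cI=\cI(\rho)$ is finite and write $\nabla\rho^p=\rho w$, so that $\cI=\int\rho|w-\nabla U_\rho|^2$.

\subsection{Asymmetry}
Let $\rho^*$ be the symmetric decreasing rearrangement of $\rho$. We first show
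\begin{equation}\label{eq:asym}
\int|x|^2(\rho-\rho^*)\leq C\cI .
\end{equation}
The argument is a quantitative form of the Steiner symmetrization in \cite{CHVY}. As in \cite{YY}, we split a quadratic part off the kernel.

On almost every line parallel to $e_1$, the set $\{\rho>s\}$ is a union of disjoint open intervals $J$. For $0<s<\rho(x)$ let $c(x,s)$ be the midpoint of the interval containing $x_1$. Let $\pi$ be Lebesgue measure on $\{(x,s):0<s<\rho(x)\}$. Then $\int c\,\rd\pi=\int x_1\rho=0$. Also $\int cw_1\,\rd\pi=0$, because $w_1=\partial_1h(\rho)$ has integral zero on each $J$. Hence
$$\int c\,(w_1-\partial_1U_\rho)\,\rd\pi=\frac12\iint\frac{(c-c')(x_1-x_1')}{|x-x'|^{\lambda+2}}\,\rd\pi\,\rd\pi'.$$
For a fixed pair of intervals, the distribution of $z=x_1-x_1'$ is symmetric decreasing about $c-c'$. So $(c-c')zg(z)$ has non-negative mean for every even $g\geq0$. We may therefore replace $|x-x'|^{-\lambda-2}$ by $(2R)^{-\lambda-2}$, and the right side is at least $(2R)^{-\lambda-2}\int c^2\rd\pi$. By Cauchy-Schwarz, $\int c^2\rd\pi\leq C\cI$.

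Next, $\int_Jx_1^2=|J|c^2+\frac14\iint_{J\times J}|z-z'|$. We sum over $J$, add the pairs of points in different intervals of the same line, and average over the direction $e_1$. This gives
$$\frac1d\int|x|^2\rho\leq C\cI+c_d\int_0^\infty\rd s\iint_{\{\rho>s\}^2}|x-y|^{2-d}\,\rd x\,\rd y .$$
By the Riesz rearrangement inequality, the last term is at most its value for $\rho^*$. That value is $\frac1d\int|x|^2\rho^*$, since for $\rho^*$ each line carries one interval and $c=0$. This proves \eqref{eq:asym}.

Let $N=(-\Delta)^{-1}$ and $\|f\|_{-1}^2=\langle f,Nf\rangle$. The function $N\rho^*+L|x|^2/(2d)$ is radially non-decreasing. Together with Riesz' inequality this yields
\begin{equation}\label{eq:Hminus}
\|\rho-\rho^*\|_{-1}^2\leq2\langle\rho^*-\rho,N\rho^*\rangle\leq\frac Ld\int|x|^2(\rho-\rho^*)\leq C\cI .
\end{equation}
Since $\lambda\leq d-2$, $-\Delta K$ is a non-negative, locally finite measure. A smooth truncation of $K$ thus has Fourier transform $O(|\xi|^{-2})$. For bounded $f$ of integral zero, supported in a fixed ball $B$, it follows that
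\begin{equation}\label{eq:K}
\|\nabla K*f\|^2_{L^2(B)}\leq C\|f\|_{-1}^2,\qquad 0\leq D(f,f)\leq C\|f\|_{-1}^2 .
\end{equation}

\subsection{Freezing the potential}
Let $V=U_{\rho^*}(0)-U_{\rho^*}$. On any fixed ball,
\begin{equation}\label{eq:V}
cr\leq V'(r)\leq Cr .
\end{equation}
The upper bound follows from $\Delta V\leq C$, and the lower bound from the argument with even functions used above.

Define $\hat\rho$ by $h(\hat\rho)=(V(\hat R)-V)_+$, with $\hat R$ chosen so that $\int\hat\rho=1$. The mass of this profile tends to $0$ with $\hat R$, and is at least $c\hat R^{d-\lambda/(p-1)}$ for large $\hat R$. Hence $c\leq\hat R\leq C$. We claim that $\cE(\varrho)=\int\big(\frac{\varrho^p}{p-1}+V\varrho\big)$ satisfies
\begin{equation}\label{eq:frozen}
\cE(\rho)-\cE(\hat\rho)\leq C\int\rho|w+\nabla V|^2\leq C\cI .
\end{equation}
The second inequality follows from \eqref{eq:Hminus} and \eqref{eq:K}. For the potential $|y|^2/2$ and any mass, the first is the entropy inequality for the porous medium equation, with constant $\frac12$ \cite{CT,Otto}. We reduce to this case in the manner of Holley and Stroock \cite{HS}. Put
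$$\Psi(s,u)=\frac{s^p}{p-1}-su+\sup_{s'\geq0}\Big(s'u-\frac{s'^p}{p-1}\Big)\geq0 .$$
Let $B$ be a fixed ball containing both supports in its interior. For every constant $\mu$ we have $\cE(\rho)-\cE(\hat\rho)\leq\int_B\Psi(\rho,\mu-V)\,\rd x$. By \eqref{eq:V}, the radial change of variables $|y|^2/2=V(x)$ is bi-Lipschitz on $B$. With $\tilde\rho(y)=\rho(x)$, the last integral is therefore at most $C\int_{\R^d}\Psi(\tilde\rho,\mu-|y|^2/2)\,\rd y$. Choose $\mu$ so that the Barenblatt profile $h^{-1}((\mu-|y|^2/2)_+)$ has the mass of $\tilde\rho$. The integral is then the relative entropy of $\tilde\rho$. The quoted inequality and the inverse change of variables give \eqref{eq:frozen}.

Let $f=\rho^*-\hat\rho$. Since $\cE(\rho^*)\leq\cE(\rho)$, we have $\int\Psi(\rho^*,V(\hat R)-V)\leq C\cI$. The integrand is at least $c\hat\rho^{p-2}f^2$ where $f<0$, and at least $cf^2$ on $B_{\hat R/2}$. Moreover $\int_{B_{\hat R}}\hat\rho^{2-p}\leq C$, because $\hat\rho^{p-1}\asymp\hat R-|x|$. Since $\|f\|_1=2\int f_-$, we obtain
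$$\|f\|_1^2+\|f\|^2_{L^2(B_{\hat R/2})}\leq C\cI .$$
As $f$ is radial, $\|f\|_{-1}^2=c_d\int_0^\infty(\int_{B_r}f)^2r^{1-d}\rd r\leq C\cI$. Finally, $\cF(\varrho)=\cE(\varrho)-\frac12D(\varrho-\rho^*,\varrho-\rho^*)+\mathrm{const}$. Thus \eqref{eq:K} and \eqref{eq:frozen} give
\begin{equation}\label{eq:reduction}
\cF(\rho)-\cF(\hat\rho)\leq C\cI,\qquad\cI(\hat\rho)=\int\hat\rho\,|\nabla K*f|^2\leq C\cI .
\end{equation}
It remains to prove \eqref{eq:PL} for $\hat\rho$.

\subsection{Radial profiles}\label{sec:radial}
Both $\varrho_0=\hat\rho$ and $\varrho_1=\rho_\infty$ satisfy $-\partial_rh(\varrho_i)\asymp r$ on their supports. Following \cite{DYY}, we label the level $s$ by $m=\int\min(\varrho_i,s)\in(0,1)$. Let $R_i(m)$ be the radius of $\{\varrho_i>s\}$, and let $\omega_R$ be the uniform probability density on $B_R$. Then
$$\varrho_i=\int_0^1\omega_{R_i(m)}\,\rd m,\qquad R_i(m)\asymp(1-m)^{\frac1{d+2}} .$$
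In \cite{DYY} the quantity $R^{-d}$ is interpolated linearly. We set instead
$$K(R_\theta)=(1-\theta)K(R_0)+\theta K(R_1),\qquad\varrho_\theta=\int_0^1\omega_{R_\theta(m)}\,\rd m .$$
The function $b=-\partial_\theta\log R_\theta$ is bounded, is comparable to its value $b_0$ at $\theta=0$, and satisfies $\partial_\theta b=-\lambda b^2$. Let $W^2=\int_0^1b_0^2R_0^2\,\rd m$.

The internal energy of $\varrho_\theta$ equals $\int_0^1h(s(m))\,\rd m$, where $s(m)=\int_0^m|B_{R_\theta}|^{-1}\asymp m$. We have $\partial_\theta s=d\int_0^mb|B_{R_\theta}|^{-1}$ and $\partial_\theta^2s=d(d-\lambda)\int_0^mb^2|B_{R_\theta}|^{-1}$. By Cauchy-Schwarz,
$$\partial_\theta^2h(s)\geq pd\,\min\{d-\lambda,\,d(p-1)-\lambda\}\,s^{p-2}\int_0^mb^2|B_{R_\theta}|^{-1}.$$
The integral of the right side over $m$ is at least $c\int_0^1b^2R_\theta^{-d}(1-m)\,\rd m\geq cW^2$.

For the interaction, let $k(R,R')=D(\omega_R,\omega_{R'})$. The field $x\omega_R$ is a gradient and $R\partial_R\omega_R=-\nabla\cdot(x\omega_R)$. Hence
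$$RR'\partial_R\partial_{R'}k=\iint x\cdot y\,(-\Delta K)(x-y)\,\omega_R(x)\omega_{R'}(y)\geq0 .$$
The sign follows by comparing $y$ with $-y$, since $-\Delta K$ is radial-decreasing or a point mass. Using $(R\partial_R+R'\partial_{R'})k=-\lambda k+\mathrm{const}$, we find
$$\partial_\theta^2k(R_\theta,R'_\theta)=-(b-b')^2RR'\partial_R\partial_{R'}k\leq0 .$$
Therefore $\partial_\theta^2\cF(\varrho_\theta)\geq cW^2$. On the other hand,
$$\partial_\theta\cF(\varrho_\theta)\big|_{\theta=0}=\int_0^1\rd m\;b_0\int\omega_{R_0}\,x\cdot\nabla\big(U_{\varrho_0}-h(\varrho_0)\big)\geq-W\,\cI(\varrho_0)^{1/2}.$$
So $\cF(\varrho_0)-\cF(\varrho_1)\leq W\cI(\varrho_0)^{1/2}-cW^2\leq C\cI(\varrho_0)$. With \eqref{eq:reduction} this proves Theorem~\ref{thm:PL}. Applied to two centered minimizers, the same inequality gives $W=0$, which is uniqueness.\qed

\section{Proof of the main result}

\subsection{Forces across a hyperplane}
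For $R\geq1$, the density $R^d\rho(Rx,R^{\lambda+2}t)$ solves
\begin{equation}\label{eq:nu}
\partial_t\rho=\nu\Delta\rho^p-\nabla\cdot(\rho\nabla U_\rho),\qquad\nu=R^{\lambda-d(p-1)}\leq1 .
\end{equation}
Until Section~\ref{sec:exp}, $\rho$ is a centered solution of \eqref{eq:nu}. For $\phi$ with bounded Hessian,
\begin{equation}\label{eq:virial}
\frac{\rd}{\rd t}\int\phi\rho=\nu\int\rho^p\Delta\phi-\cA(\phi),
\end{equation}
where
$$\cA(\phi)=\frac12\iint\frac{(\nabla\phi(x)-\nabla\phi(y))\cdot(x-y)}{|x-y|^{\lambda+2}}\rho(x)\rho(y).$$
The integrand is non-negative if $\phi$ is convex. For a unit vector $e$ and $a\in\R$, let
$$G(e,a,t)=\int(e\cdot x-a)_+\rho(x,t)\,\rd x .$$
Then $\partial_tG=\Pi-A$ as distributions in $(a,t)$, with
$$\Pi(e,a,t)=\nu\int_{e\cdot x=a}\rho^p,\qquad A(e,a,t)=\iint_{e\cdot x>a>e\cdot y}\frac{e\cdot(x-y)}{|x-y|^{\lambda+2}}\rho(x)\rho(y).$$
Averaging over $e$ shows that, for $a>0$,
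\begin{equation}\label{eq:Gtail}
\int_{|x|>2a}|x|\rho\leq C_d\sup_eG(e,a,t).
\end{equation}

Given $\kappa,H,\ell>0$, define the \emph{radius} $r$ by $H=\nu(\kappa r^{1-d})^{p-1}$. We call $(\kappa,H,\ell)$ \emph{admissible} if
\begin{equation}\label{eq:adm}
2r\leq\ell,\qquad\kappa r\int_r^\ell z^{-\lambda-1}\rd z+r\ell^{-\lambda-1}\leq H .
\end{equation}
If $\lambda<1$, every fixed triple is admissible for small $\nu$. If $\lambda=1$, this is true of $(\kappa,2\kappa,\ell)$. The next lemma is proved in Appendix~\ref{app:smooth}.

\begin{lemma}[Local smoothing]\label{lem:smooth}
Let $(\kappa,H,\ell)$ be admissible. If $\int_{B(x_0,z)}\rho(t)\leq18\kappa z$ for $r\leq z\leq\ell$ and $t_1\leq t\leq t_0$, then
$$\nu\rho(x_0,t)^{p-1}\leq CH\Big(1+\big(H(t-t_1)/r^2\big)^{-\gamma}\Big),\qquad t_1<t\leq t_0,$$
where $\gamma=\frac{d(p-1)}{d(p-1)+2}<1$ and $C=C(d,\lambda,p)$.
\end{lemma}

The following maximum principle involves $J$ parallel hyperplanes. We need $J>1$ only in Section~\ref{sec:bend}.

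\begin{lemma}[No first contact]\label{lem:contact}
There is $C_J=C(J,d,\lambda,p)$ with the following property. Let $(b,H,\ell)$ be admissible with radius $r$, let $a^0\in\R^J$ and let $Q=\{|a-a^0|_\infty\leq4\ell\}$. No continuous $u:Q\times[t_-,t_0]\to(-\infty,0]$ satisfies all of the following.
\begin{itemize}
\item[(a)] $u+\frac b2|a|^2-\sum_jG(e,a_j,t)$ is convex in $a$.
\item[(b)] $u(a^0,t_-)\leq-br^2$ and $u(a^0,t_0)=0$.
\item[(c)] $\partial_tu\leq3\sum_j\Pi(e,a_j,t)-C_JbH$ as distributions, on the set where $|a-a^0|_\infty<r$ and $u(a^0,t)>-br^2$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $t_1$ be the last time at which $u(a^0,t_1)=-br^2$. For $t\in[t_1,t_0]$ and $r\leq z\leq2\ell$, take the second difference of $u$ in $a_j$ with step $2z$. By (a),
$$z\int_{|e\cdot x-a_j^0|\leq z}\rho\leq\int(2z-|e\cdot x-a_j^0|)_+\rho\leq4bz^2+2br^2\leq6bz^2 .$$
So Lemma~\ref{lem:smooth} applies, with $\kappa=b$, at all points within distance $r$ of these hyperplanes.

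Let $\theta=1/(2J+2)$, and let $\bar u(t)$ be the mean of $u+\frac b2|a-a^0|^2$ over $|a-a^0|_\infty\leq\theta r$. By convexity, $\bar u(t_0)\geq0$ and
$$\bar u(t_1)\leq-(1-\theta)br^2+\theta Jbr^2=-br^2/2 .$$
By (c) and Lemma~\ref{lem:smooth},
$$\bar u'(t)\leq CJ\theta^{-1}bH\Big(1+\big(H(t-t_1)/r^2\big)^{-\gamma}\Big)-C_JbH .$$
Since $\gamma<1$, the positive part of the right side has integral less than $br^2/2$ if $C_J$ is large. This is a contradiction.
\end{proof}

\subsection{Barriers}
We use two barriers on $a\geq1$:
\begin{equation}\label{eq:barriers}
B(a)=2\eta(3-a)_+^j\qquad\text{or}\qquad B(a)=2\eta(a/2)^{1-k}.
\end{equation}
In the first, $j=j(d,\lambda,p)$ is large. In the second, $k>1$ and we assume $\lambda\leq1$.

\begin{proposition}[Small tails stay small]\label{prop:barrier}
Let $N=\frac{(\lambda-1)_+}{(p-1)(d-\lambda)}$ and $\eta=\eta_0\nu^N$, where $\eta_0=\eta_0(d,\lambda,p,k)>0$ is small. Assume that, for all $e$, we have $G(e,a,0)\leq B(a)/2$ for $a\geq1$ and $G(e,1,t)\leq\eta$ for $t\leq T$. Then $G(e,a,t)\leq B(a)$ for all $e$, $a\geq1$ and $t\leq T$.
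\end{proposition}

\begin{proof}
Let $u=G-B-\eps\exp(C_1t)$, with $C_1$ fixed below. Suppose that $u$ first vanishes at $(e,a^0,t_0)$ with $t_0\leq T$. Then $a^0>2$. For the first barrier also $a^0<3$, because $G$ is strictly decreasing in $a$ where it is positive. Put $z=3-a^0$ for the first barrier and $z=a^0/2$ for the second. Let
$$\ell=z/4,\qquad b=C_2B(a^0)z^{-2},\qquad H=c_2z^2(a^0)^{-\lambda-2}.$$
Here $C_2$ is chosen so that $B''\leq b$ on $[a^0-z,a^0+z]$, and $c_2\leq1$ is fixed below, independently of $\eta_0$.

We check that $(b,H,\ell)$ is admissible. We have $r^{d-1}=b(\nu/H)^{1/(p-1)}$. For the first barrier this gives $r\leq C\eta_0^{1/(d-1)}z^{\lambda+3}$ if $j$ is large. For the second it gives $r\leq C\eta_0^{1/(d-1)}z$, since $\lambda<d(p-1)$. So $r/\ell$ and $r\ell^{-\lambda-1}/H$ are small with $\eta_0$. The remaining term in \eqref{eq:adm} is at most $b\ell^{1-\lambda}$ if $\lambda\leq1$, and at most $br^{1-\lambda}\leq(b\nu^{-N})^{\frac{d-\lambda}{d-1}}$ if $\lambda>1$. In each case it is below $H/2$ for large $j$ and small $\eta_0$.

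Let $t\leq t_0$, $u(a^0,t)>-br^2$ and $|a-a^0|<r$. By convexity,
$$G(e,a,t)\geq2G(e,a^0,t)-G(e,a^0-r,t)\geq B(a^0)/2 .$$
At least half of the mass lies in $\{|y|\leq2,\ e\cdot y<3/2\}$. In $A$ we keep only these $y$, and only $|x|\leq2\Lambda a^0$, with $\Lambda\geq2$. By \eqref{eq:Gtail},
$$A(e,a,t)\geq c(\Lambda a^0)^{-\lambda-2}\big(B(a^0)/2-C_dB(\Lambda a^0)-C_d\eps\exp(C_1t)\big).$$
Choose $\Lambda=\Lambda(d,k)$ with $C_dB(\Lambda a^0)\leq B(a^0)/4$, then $C_1$ large and $c_2$ small. Condition (c) of Lemma~\ref{lem:contact} follows, with $J=1$. Conditions (a) and (b) hold because $B''\leq b$ and $br^2\leq B(a^0)/2$. This is impossible, so $u<0$. Now let $\eps\to0$.
\end{proof}

\subsection{Vanishing diffusion}
For $\lambda\leq1$, the number $\eta$ does not depend on $\nu$. The next result provides the boundary condition at $a=1$.

\begin{proposition}[No spreading]\label{prop:limit}
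Let $\lambda\leq1$, $k>1$ and $\eta>0$. There is no sequence of centered solutions $\rho_n$ of \eqref{eq:nu}, with $\nu_n\to0$, and of times $T_n$ such that
\begin{itemize}
\item $G_n(e,a,t)\leq Ca^{1-k}$ for all $e$, $a\geq1$ and $t\leq T_n$;
\item $\max_eG_n(e,1,0)\to0$;
\item $\max_eG_n(e,1,t)\leq\eta$ for $t\leq T_n$, with equality at $t=T_n$.
\end{itemize}
\end{proposition}

\begin{proof}
Suppose there is one. For $q\in\R$ and integers $b\geq1$, let
$$S_n(e,q,b,t)=\max_a\Big\{G_n(e,a,t)-\frac b2(a-q)^2\Big\}.$$
This function is convex and $1$-Lipschitz in $q$. Maximizers satisfy $|a-q|\leq1/b$, and $0\leq S_n-G_n(e,q,t)\leq1/(2b)$. We apply Lemma~\ref{lem:contact} at a first zero of
\begin{equation}\label{eq:planar}
G_n(e,a,t)-\frac b2(a-q)^2-S_n(e,q,b,t_1)-br^2-CbH(t-t_1),\qquad t\geq t_1,
\end{equation}
with $H=2b$. It shows that no such zero exists. Hence, uniformly in $e$, $q$ and $t_1<t_2$,
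\begin{equation}\label{eq:mono}
S_n(t_2)\leq S_n(t_1)+Cb^2(t_2-t_1)+o(1).
\end{equation}
Taking $b\geq1/\eta$, we see that $T_n\geq T$ for some $T>0$ and all large $n$. We shift time so that $T_n$ becomes $0$, and work on $[-T,0]$.

The first moments are uniformly integrable, by \eqref{eq:Gtail}. Apply Helly's theorem to \eqref{eq:mono}, for all $b$ and a countable dense set of $(e,q)$. Along a subsequence, $\rho_n(t)$ converges weakly to a centered probability measure $\mu_t$ for every $t$. Outside a countable set of times, all these Helly limits are continuous. At such a time $t$, \eqref{eq:mono} implies
\begin{equation}\label{eq:regular}
\rho_n(t_n)\rightharpoonup\mu_t\quad\text{whenever }t_n\to t .
\end{equation}
We write $G,S,A$ for the quantities associated with $\mu_t$. Note that $S-Cb^2t$ is non-increasing, and that $A$ is lower semicontinuous in $e$, $a$ and the measure.

Call $(e,q,t)$ \emph{good} if \eqref{eq:regular} holds and, for every $b$, $S$ is differentiable in $t$ and twice differentiable in $q$ there. Almost every point is good. At a good point put $a^*=q+\partial_qS/b$. Then, for some $c_*>0$,
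\begin{equation}\label{eq:strict}
G(e,a,t)-\frac b2(a-q)^2\leq S(e,q,b,t)-c_*(a-a^*)^2\qquad\text{for all }a .
\end{equation}
To see this, insert $q'=q+\theta(a-a^*)$, with $\theta>0$ small, into
$$G(a)-\frac b2(a-q')^2\leq S(q')\leq S(q)+\partial_qS\,(q'-q)+C(q'-q)^2 .$$

We claim that, for every $b$,
\begin{equation}\label{eq:claim}
\partial_tS(e,q,b,t)\leq-A(e,a^*,t)\qquad\text{for almost every }(e,q,t).
\end{equation}
Fix a good point $(e,q,t_1)$ and $A'<A(e,a^*,t_1)$. For large $n$ and $t$ near $t_1$, the maximizers in $S_n$ are close to $a^*$, by \eqref{eq:regular} and \eqref{eq:strict}. Also $A_n\geq A'$ near $(a^*,t_1)$. We can thus replace $CbH$ by $CbH-A'$ in \eqref{eq:planar}, for a short time. In the limit,
\begin{equation}\label{eq:crude}
\partial_tS\leq CbH-A(e,a^*,t_1).
\end{equation}
If $\lambda<1$, then $H>0$ is arbitrary and \eqref{eq:claim} follows. The case $\lambda=1$ is treated in Section~\ref{sec:bend}.

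Let $e_\infty$ satisfy $G(e_\infty,1,0)=\eta$. For almost every $(e,q)$ we can integrate \eqref{eq:claim} in time, because the singular part of $\partial_tS$ is non-positive. Let $b\to\infty$ and $(e,q)\to(e_\infty,1)$ along such points. Fatou's lemma gives
$$\eta+\int_t^0A(e_\infty,1,s)\,\rd s\leq G(e_\infty,1,t)\leq\eta .$$
So $G(e_\infty,1,t)=\eta$ and $A(e_\infty,1,t)=0$ for almost every $t$. But a centered measure with $G>0$ has mass on both sides of the hyperplane, and then $A>0$.
\end{proof}

\subsection{Bending the hyperplane}\label{sec:bend}
We now prove \eqref{eq:claim} for $\lambda=1$. Given a probability measure $\mu$ and a direction $e$, the measures $(2z)^{-1}\mu|_{\{|e\cdot x-a|\leq z\}}$ converge weakly as $z\to0$, for almost every $a$. We call the limit the \emph{slice} at $a$. The following fact is proved in Appendix~\ref{app:slice}.

\begin{lemma}[Slices]\label{lem:slice}
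Let $\lambda=1$. For almost every $(e,a)$, either $A(e,a)=\infty$ or the slice at $a$ has no atoms.
\end{lemma}

By \eqref{eq:crude}, $A(e,a^*,t)$ is finite at good points. The map $q\mapsto a^*$ does not decrease distances, since $S$ is convex, so preimages of null sets are null. It therefore suffices to consider a good point $(e,q,t_*)$ with two further properties: the slice $m$ of $\mu=\mu_{t_*}$ at $a^*$ exists and has no atoms, and $(e',q',t_*)$ is good for almost every $(e',q')$. Fix $A'<A(e,a^*,t_*)$ and $0<\kappa\leq b/18$.

\medskip
\noindent{\bf Step 1: Test functions.}
For almost every direction $e'$, the image of $m$ under $x\mapsto y=e'\cdot x$ has no atoms. We fix such an $e'$ for which almost every $(e',q',t_*)$ is good. Choose a large integer $\Lambda$ and good points $(e',q_j,t_*)$, $1\leq j\leq J$. Let $y_1<\dots<y_J$ be the corresponding maximizers in $S^j(t_*)$, where $S^j(t)=S(e',q_j,\Lambda,t)$. The hyperplanes $\{y=y_j\}$ cut space into $J+1$ closed strips. As $|y_j-q_j|\leq1/\Lambda$, we can make
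$$\eps_0^2=\sum_{\text{strips}}m(\text{strip})^2$$
as small as we like.

Let $\chi_i$ be the piecewise affine functions of $y$ with $\chi_i(y_j)=\delta_{ij}$ that are constant on the two outer strips. For $w\in\R^J$ write $\sum_iw_i\chi_i=w_1+\sum_j\sigma_j(y-y_j)_+$, with $\sigma_j$ linear in $w$. For $X=(\alpha,w,a)\in\R\times\R^J\times\R^J$ and small $\delta>0$, define
\begin{gather*}
W=w_1+\sum_j\sigma_j(y-a_j)_+,\qquad\xi_X=e\cdot x-\alpha-W,\\
\phi_X=(\xi_X)_++2\delta\sum_j(y-a_j)_+ .
\end{gather*}
If $\sum|\sigma_j|\leq\delta$, then $\phi_X-\delta\sum(y-a_j)_+$ is convex in $(x,a)$. Indeed, it is the supremum over $\theta\in[0,1]$ of $\theta(e\cdot x-\alpha-w_1)+\sum(\delta-\theta\sigma_j)(y-a_j)_+$. The same holds if $(\xi_X)_+$ is replaced by $\zeta(\xi_X)$, for any convex $\zeta$ with $0\leq\zeta'\leq1$. Set
\begin{align*}
\Phi(X,\varrho)={}&\int\phi_X\,\rd\varrho-\frac b2(\alpha-q)^2-\frac{\kappa^2}{2b}|w|^2-\delta\Lambda\sum_j(a_j-q_j)^2\\
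&+\int_{e\cdot x>a^*}\Big(w_1+\sum_j\sigma_j\mathbf 1_{y>y_j}(y-a_j)\Big)\rd\mu .
\end{align*}
The last term is affine in $w$ and in $a$ separately. The maximum of $\Phi(\cdot,\mu_t)$ over $\{w=0\}$ is $S(t)+2\delta\sum_jS^j(t)$.

The point $X^*=(a^*,0,(y_j))$ is a strict local maximum of $\Phi(\cdot,\mu)$. To see this, note that
$$(e\cdot x-\alpha-W)_+-(e\cdot x-\alpha)_++W\mathbf 1_{e\cdot x>a^*}\leq|W|\,\mathbf 1_{|e\cdot x-a^*|\leq|\alpha-a^*|+|W|}.$$
On each strip, $|W|$ is bounded by the adjacent values $|w_i|$, up to $o(|w|)$ as $X\to X^*$. By the definition of $m$, the $\mu$-integral of the right side is at most $C(\eps_0+o(1))|w|(|\alpha-a^*|+|w|)$. Replacing $(y-a_j)_+$ by $\mathbf 1_{y>y_j}(y-a_j)$ in the linear term costs $o(|w||a_j-y_j|)$, since $\mu(y=y_j)=0$ by \eqref{eq:strict}. We fix $\eps_0$ small compared with $c_*$ and $\kappa^2/b$. Then \eqref{eq:strict}, for $S$ and the $S^j$, gives the assertion.

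From now on $\delta$ is small, depending on $b,\kappa,\Lambda,J,A'$ and $\mu$. Let $\cN$ be a small closed cube centered at $X^*$, on which $X^*$ is the only maximizer and $\sum|\sigma_j|\leq\delta$. We then take $\ell$ and $\tau$ small, and finally $n$ large. For $t\in[t_*,t_*+\tau]$, \eqref{eq:regular} shows that the maximum $M_n(t)$ of $\Phi(\cdot,\rho_n(t))$ on $\cN$ is attained only in the middle half of $\cN$.

Moreover $\cA(\phi_X)\geq A'$ for $\rho_n(t)$ and all $X\in\cN$. Indeed, we may restrict the integral to pairs at a fixed distance from $\{e\cdot x=a^*\}$ and on opposite sides of it. There the gradients differ by $e+O(J\delta)$. This bound survives if the kink of $(\xi_X)_+$ is smoothed on a scale that tends to $0$ with $n$.

Let $r\to0$ be the radius of $(\kappa,2\kappa,\ell)$, and put $\beta=br^2$. We shall prove
\begin{equation}\label{eq:M}
M_n(t_*+\tau)\leq M_n(t_*)+\beta+\Gamma\tau,\qquad\Gamma=C_0b\kappa+C'\delta-A',
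\end{equation}
with $C_0=C_0(d,p)$ and $C'=72\Lambda^2C_J$. Letting $n\to\infty$ and then $\tau\to0$ gives $\partial_tS+2\delta\sum\partial_tS^j\leq\Gamma$ at $t_*$. We then obtain \eqref{eq:claim} by letting $\delta\to0$, $\kappa\to0$ and $A'\uparrow A$, in this order.

\medskip
\noindent{\bf Step 2: Pressure on the bent surface.}
Suppose that \eqref{eq:M} fails. Then
$$u(X,t)=\Phi(X,\rho_n(t))-M_n(t_*)-\beta-\Gamma(t-t_*)$$
has a first zero $(X^0,t_0)$. Let $t_1<t_0$ be the last time with $u(X^0,t_1)=-\beta$, and write $\xi=\xi_{X^0}$. For $t\in[t_1,t_0]$, second differences with step $Z$ in $\alpha$ and in $w_i$ give
$$\int(Z-|\xi|)_+\rho_n\leq bZ^2+2\beta,\qquad\int\big(Z|\partial_{w_i}W|-|\xi|\big)_+\rho_n\leq\frac{\kappa^2}bZ^2+2\beta,$$
as long as the steps stay in $\cN$. With $Z=2z$ and $z\geq r$, the first inequality yields
\begin{equation}\label{eq:slab}
\int_{|\xi|\leq z}\rho_n\leq6bz .
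\end{equation}
Let $|\xi(x_0)|\leq r$ and $r\leq z\leq\ell$. One of the $\chi_i$ is at least $\frac12$ at $x_0$. Since $\cN$ and $\ell$ are small, we have $\partial_{w_i}W\geq\frac13$ and $|\xi|\leq3z$ on $B(x_0,z)$. The second inequality, with $Z=bz/\kappa$, gives $\int_{B(x_0,z)}\rho_n\leq18\kappa z$. By Lemma~\ref{lem:smooth},
\begin{equation}\label{eq:press}
\frac{\nu_n}r\int_{|\xi|\leq r}\rho_n^p\leq Cb\kappa\Big(1+\big(\kappa(t-t_1)/r^2\big)^{-\gamma}\Big).
\end{equation}
Thus bending has replaced $b^2$ by $b\kappa$.

\medskip
\noindent{\bf Step 3: The auxiliary hyperplanes.}
We freeze $\alpha^0,w^0$ and let $a$ vary in a fixed cube around $a^0$, small enough that $2a-a^0$ stays in the range of $\cN$. Note that $|\xi_X-\xi|\leq\delta|a-a^0|$. Let $\zeta$ be the $C^1$ function that equals $(\cdot)_+$ outside $[-r/48,r/48]$ and is quadratic inside. Define
$$\hat u(a,t)=u(a,t)+\int\big(\zeta(\xi_X)-(\xi_X)_+\big)\rho_n-2\delta\Lambda|a-a^0|^2 .$$
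By \eqref{eq:slab}, the integral is at most $\frac18br(r+\delta|a-a^0|)$. For small $\delta$ we get
\begin{equation}\label{eq:uhat}
\hat u\leq u-\delta\Lambda|a-a^0|^2+\beta/4\qquad\text{on }[t_1,t_0].
\end{equation}
The function $u+\delta\Lambda|a-a^0|^2$ is convex in $a$. Comparing its values at $a^0$, $a$ and $2a-a^0$ gives $u(a,t_1)-\delta\Lambda|a-a^0|^2\leq-\beta/2$. Hence $\hat u(\cdot,t_1)\leq-\beta/4$, while $\hat u(a^0,t_0)\geq0$.

Let $r'$ be the radius of $(6\Lambda,12\Lambda,\ell)$. The ratio $r'/r$ is independent of $n$ and $\delta$. If
\begin{equation}\label{eq:near}
|a-a^0|\leq\sqrt{\beta/(\delta\Lambda)}+\sqrt J\,r',
\end{equation}
then $|\xi_X-\xi|\leq r/2$ for small $\delta$. In this region, the Laplacian of the smoothed test function is at most $Cr^{-1}\mathbf 1_{|\xi|\leq r}$ plus $3\delta$ times the surface measures of the hyperplanes $\{y=a_j\}$. So \eqref{eq:virial} and \eqref{eq:press} give
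$$\partial_t\hat u\leq3\delta\sum_j\Pi_n(e',a_j,t)-C'\delta+g(t),$$
where $g(t)=b\kappa\big(C+C(\kappa(t-t_1)/r^2)^{-\gamma}-C_0\big)_+$. We fix $C_0$ so that $\int_{t_1}^\infty g\leq\beta/16$.

Consider $\delta^{-1}\big(\hat u+\beta/8-\int_{t_1}^tg\big)$. At time $t_1$ it is at most $-\beta/(8\delta)\leq-6\Lambda r'^2$, and it is positive at $(a^0,t_0)$. At its first zero $\hat u\geq-\beta/8$, so that $\delta\Lambda|a-a^0|^2\leq\beta$ by \eqref{eq:uhat}. Thus \eqref{eq:near} holds on the cube of half-side $r'$ around that point. This function satisfies (a)--(c) of Lemma~\ref{lem:contact} for the triple $(6\Lambda,12\Lambda,\ell)$, which is impossible. This proves \eqref{eq:M} and completes the proof of Proposition~\ref{prop:limit}.

\subsection{Exponential convergence}\label{sec:exp}
We return to \eqref{eq:flow}. In Theorem~\ref{thm:main} we use the first barrier in \eqref{eq:barriers} for part (i) and the second for part (ii). For large $R$, the rescaled datum satisfies the initial condition in Proposition~\ref{prop:barrier}. The barrier then holds until $\max_eG(e,1,t)$ first reaches $\eta$. By Proposition~\ref{prop:limit}, this never happens if $R$ is large enough. In case (i) we conclude that $\operatorname{supp}\rho(t)\subset\overline{B_{3R}}$ for all $t$. In case (ii) we conclude that
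\begin{equation}\label{eq:tail}
m(a,t):=\int_{|x|>a}\rho(t)\leq Ca^{-k}\qquad\text{for all }a>0,\ t\geq0 .
\end{equation}

The support is also bounded in Theorem~\ref{thm:local}. Under (b), the rescaled solution has $G(e,1,t)\leq CR^{-k}\leq\eta_0\nu^N$ for large $R$. Under (a), fix $R\geq\max(1,R_0)$ with $\operatorname{supp}\rho_\infty\subset B_R$. Centered minimizing sequences supported in $\overline{B_{3R}}$ converge weakly in $L^p$ to $\rho_\infty$. So for small $\eps$, the rescaled solution satisfies $G(e,1,t)\leq\eta/2$ as long as the barrier holds. Hence $G(e,1,t)$ never reaches $\eta$.

Once the support is bounded, Theorem~\ref{thm:PL} gives $E'\leq-cE$. Then $\int_t^\infty\cI^{1/2}\leq Ce^{-ct}$. Since $|\frac{\rd}{\rd t}\int\phi\rho|\leq\|\nabla\phi\|_\infty\cI^{1/2}$, the solution converges exponentially in the dual of the Lipschitz functions. Interpolation with (H) gives exponential convergence in $L^\infty$. The limit is a centered minimizer. This proves Theorem~\ref{thm:main}(i) and Theorem~\ref{thm:local}.

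\subsection{Algebraic tails}
It remains to prove Theorem~\ref{thm:main}(ii). Here $d\geq3$ and $k(1-\lambda/d)>\lambda$. As $\rho$ is bounded, \eqref{eq:tail} implies
\begin{equation}\label{eq:U}
U_\rho(x)\leq C|x|^{-\lambda}+Cm(|x|/2,t)^{1-\lambda/d}\leq C|x|^{-\lambda}.
\end{equation}
By (H) and \eqref{eq:tail}, the orbit for $t\geq1$ is precompact in $L^1\cap L^\infty$. A limit along times with $\cI\to0$ solves $\nabla\rho^p=\rho\nabla U_\rho$. Such bounded stationary states have compact support \cite{CHMV}, so they are minimizers by Theorem~\ref{thm:PL}. Hence $E(t)\to0$ and $\rho(t)\to\rho_\infty$ uniformly.

For a large fixed $R_1$ we have
\begin{equation}\label{eq:two}
c\,m(R_1,t)\leq E(t)\leq C\big(\cI(\rho(t))+m(4R_1,t)\big).
\end{equation}
For the first bound, split $\rho$ at radius $R_1$ and write $m=m(R_1,t)$. By scaling, the minimal energy at mass $M$ is $M^s\cF(\rho_\infty)$, with $s>1$ and $\cF(\rho_\infty)<0$. By \eqref{eq:U},
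$$\cF(\rho)\geq\big((1-m)^s+m^s\big)\cF(\rho_\infty)-CR_1^{-\lambda}m\geq\cF(\rho_\infty)+cm .$$
For the second bound write $m=m(4R_1,t)$. Let $\chi$ be a smooth cutoff equal to $1$ on $B_{4R_1}$, and let $\tilde\rho=\chi^2\rho/\int\chi^2\rho$. Then $\|\rho-\tilde\rho\|_1\leq Cm$, and so
$$|\cF(\rho)-\cF(\tilde\rho)|+\int\tilde\rho\,|\nabla K*(\rho-\tilde\rho)|^2\leq Cm .$$
With $w=\nabla\rho^p/\rho$ we have $|w|\leq|w-\nabla U_\rho|+C$. The product rule therefore gives $\int\tilde\rho\,|\nabla\tilde\rho^p/\tilde\rho-w|^2\leq C(\cI+m)$. Thus $\cI(\tilde\rho)\leq C(\cI+m)$, and we apply Theorem~\ref{thm:PL} to $\tilde\rho$.

\medskip
\noindent{\bf Upper bound.}
Let $a=(\theta t)^{1/(\lambda+2)}$ with $\theta>0$ small. We claim that, as $t\to\infty$,
\begin{equation}\label{eq:cold}
\sup_{|x|>2R_1,\ s\geq t}\min(|x|,a)^\lambda\rho(x,s)^{p-1}\to0 .
\end{equation}
Put $\ell=\frac12\min(|x|,a)$. After time $t/2$, the mass in $B(x,\ell)$ is at most $M=C\min(E(t/2),\ell^{-k})$. Given $\eps>0$, let $H=\eps\ell^{-\lambda}$, $r=(MH^{-1/(p-1)})^{1/d}$ and $\kappa=M/r$. Then $r/\ell\to0$ and $Mr^{-\lambda}/H\leq C_\eps\ell^\lambda M^{1-\lambda/d}\to0$, uniformly in $x$. So $(\kappa,H,\ell)$ is admissible for $\nu=1$, and $r^2/H=o(t)$. Lemma~\ref{lem:smooth} gives \eqref{eq:cold}.

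We use \eqref{eq:virial} with the radial convex function $\phi$ given by $\phi(0)=0$ and $\phi'(z)=(\min(z,a)-2R_1)_+^{\lambda+1}$. Keeping only pairs with one point in $B_{R_1}$ gives $\cA(\phi)\geq c\,(m(4R_1,\cdot)-m(a,\cdot))$. After time $t$, the pressure term is $o(1)E(t)$, by \eqref{eq:cold} and \eqref{eq:two}. Also $\int\phi\rho(t)\leq Ca^{\lambda+2}(E(t)+a^{-k})$. We integrate over $[t,2t]$ and use \eqref{eq:two} to obtain
$$E(2t)\leq\frac1t\int_t^{2t}E\leq\big(C\theta+o(1)\big)E(t)+C_\theta\,t^{-\frac k{\lambda+2}} .$$
For small $\theta$, iteration gives the upper bound.

\medskip
\noindent{\bf Lower bound.}
For large $a$, take $\phi(0)=0$ and $\phi'(z)=\min((z-a)_+/a,1)$. By \eqref{eq:tail} and \eqref{eq:U},
$$\frac{\rd}{\rd t}\int\phi\rho\geq-\cA(\phi)\geq-C\int_{|x|>a}\frac{\rho\,U_\rho}{|x|}\geq-Ca^{-k-\lambda-1}.$$
By assumption $\int\phi\rho_0\geq ca^{1-k}$. Hence $\int_{|x|>a}|x|\rho(t)\geq ca^{1-k}/2$ for $t\leq c'a^{\lambda+2}$. By \eqref{eq:tail}, the region $|x|>\Lambda a$ contributes at most half of this, for a large fixed $\Lambda$. So $m(a,t)\geq c''a^{-k}$. We choose $a$ to be a large multiple of $(1+t)^{1/(\lambda+2)}$ and use \eqref{eq:two}. This concludes the proof of Theorem~\ref{thm:main}.\qed

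\appendix
\section{Proof of Lemma~\ref{lem:smooth}}\label{app:smooth}
We use a doubling argument of the kind found in \cite{PQS}. The function
$$\sigma(x,t)=\kappa^{-1}r^{d-1}\rho(x_0+rx,\,t_1+r^2t/H)$$
solves $\partial_t\sigma=\Delta\sigma^p-\nabla\cdot(\sigma v)$ with $v=(r/H)\nabla U_\rho$, and $\int_{B_2}\sigma\leq36$. The mass bounds and \eqref{eq:adm} imply
$$|v(x,t)|\leq C+C\int_{B_2}\frac{\sigma(y,t)}{|x-y|^{\lambda+1}}\,\rd y\qquad\text{for }|x|\leq1 .$$
Let $n=d(p-1)+2$ and $\vartheta(x,t)=\min(1-|x|,t^{1/n})$ for $|x|<1$. It suffices to bound the finite number $M=\sup\vartheta^d\sigma$ by a constant.

Choose $(x',t')$ where $\vartheta^d\sigma\geq M/2$, and let $s$ and $\vartheta'$ be the values of $\sigma$ and $\vartheta$ there. Put $z=(L/s)^{1/d}$, with a constant $L\geq1$ fixed below. Then $z^d\leq2L\vartheta'^d/M$. If $M$ is large, we have $\vartheta\geq\vartheta'/2$ on $B(x',z)\times[t'-z^2s^{1-p},t']$, and so $\sigma\leq2^{d+1}s$ there. At these times, $|v|\leq CLz^{-\lambda-1}$ on $B(x',z/2)$.

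Rescale the smaller cylinder to unit size and divide $\sigma$ by $s$. The new drift is bounded by
$$zs^{1-p}|v|\leq CL^{2-p}z^{d(p-1)-\lambda},$$
which is at most $1$ for large $M$. By (H), $\sigma(\cdot,t')\geq s/2$ on $B(x',cz)$, with $c=c(d,p)$. This ball carries mass at least $c'L$. For large $L$ this exceeds $36$, a contradiction.\qed

\section{Proof of Lemma~\ref{lem:slice}}\label{app:slice}
The atoms of $\mu$ affect only countably many slices in each direction. We split the remaining points according to the value of $P(x)=\int_{y\neq x}|x-y|^{-1}\rd\mu(y)$.

Let $\mu^N$ be the restriction of $\mu$ to the non-atoms with $P\leq N$, and let $m^N_{e,a}$ be its slices. We use the classical slicing estimate (see \cite[Ch.~10]{Mattila}). The mean over $e$ of $(2z)^{-2}(2z-|e\cdot(x-y)|)_+$ is at most $C/|x-y|$. By Fatou's lemma,
$$\iint m^N_{e,a}\otimes m^N_{e,a}\big(|x-y|<\eps\big)\,\rd a\,\rd e\leq C\iint_{|x-y|<\eps}\frac{\rd\mu^N(x)\,\rd\mu^N(y)}{|x-y|}.$$
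The right side tends to $0$ with $\eps$. So almost every $m^N_{e,a}$ has no atoms.

If $P(x)=\infty$, the vectors $e$ for which
$$P_e(x)=\int_{y\neq x}\frac{(e\cdot(x-y))^2}{|x-y|^3}\,\rd\mu(y)$$
is finite form a proper subspace. Hence for almost every $e$, we have $P_e=\infty$ at $\mu$-almost every point of $\{P=\infty\}$. Fix such an $e$, and let $Z=\{|a|\leq N:A(e,a)\leq N\}$. Then
$$\iint\frac{|e\cdot(x-y)|\;\big|Z\cap[e\cdot x,e\cdot y]\big|}{|x-y|^3}\,\rd\mu(y)\,\rd\mu(x)=2\int_ZA(e,a)\,\rd a<\infty .$$
If $e\cdot x$ is a density point of $Z$ and $P_e(x)=\infty$, the inner integral diverges. Such $x$ therefore form a $\mu$-null set. Thus for almost every $a\in Z$, the slice at $a$ gives no mass to $\{P=\infty\}$. Letting $N\to\infty$ in both parts proves the lemma.\qed

\end{document}
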